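# Sharp quantitative forms of the Glendinning–Sidorov theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T$ be the doubling map. For $0\le a\le b\le1$ put
$$\mathcal J(a,b)=\{x\in[0,1]:T^nx\notin(a,b)\text{ for all }n\ge0\},\qquad d(a,b)=\dim_H\mathcal J(a,b).$$
Call the hole $(a,b)$ *central* if $a\le\frac12\le b$. We write $\log$ for the natural logarithm.

### Previous results

Building on Labarca and Moreira [2], Glendinning and Sidorov [1] proved:

* **(GS1)** For $a<\frac12<b$, we have $d(a,b)>0$ if and only if $b<\chi(a)$, where $\chi$ is an explicit staircase function.
* **(GS2)** We have $d(a,b)>0$ whenever $b-a<\ell_*:=\frac14\prod_{n\ge1}(1-2^{-2^n})\approx0.175092$, and this constant is sharp.

Komornik, Steiner and Zou [3] recast the criterion using three substitutions. Analogues for other maps were obtained by Clark, by Agarwal, and by Allaart and Kong. The function $d$ is continuous, and its value at a given hole can be expressed through a kneading series [2, 4, 5]. Bandtlow and Rugh [6] proved local Hölder continuity where $d>0$, with an exponent that degenerates as $d\to0$.

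At the critical curve, I know of rates in two one-parameter families. For holes $(0,b)$ the modulus of continuity has order $\log\log(1/\varepsilon)/\log(1/\varepsilon)$ [7]. For the unimodal family, which corresponds to symmetric holes, it has order $1/\log(1/\varepsilon)$ [8].

I know of no earlier estimate that is uniform along the critical curve, and no determination of the least dimension for a given subcritical length. This paper proves sharp results on both questions. The literature is quoted from memory, and the proofs do not depend on [1]–[8].

### New results

Let $\delta(a,b)$ be the distance, in the maximum norm, from a central hole to the set of central holes of dimension zero. By (GS1), this is the distance to the region $b\ge\chi(a)$. The first theorem replaces the dichotomy (GS1) by an optimal two-sided estimate.

**Theorem A.** *Every central hole with $d=d(a,b)>0$ satisfies*
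$$10^{-7}d^2\le\delta^{\,d}<\tfrac12 .$$
*Neither the constant $\frac12$ nor the exponent $2$ can be lowered. Consequently, with $\Lambda=\log(1/\delta)\to\infty$,*
$$\frac{\log2}{\Lambda}<d(a,b)\le\frac{2\log\Lambda-2\log\log\Lambda+O(1)}{\Lambda}.$$

The second theorem strengthens (GS2). Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$, let $\gamma=(1+\sqrt5)/2$, and put
$$m(\ell)=\inf\{d(a,b):b-a\le\ell\},$$
where all holes, central or not, are allowed. With $z=z_n=2^{-2^n}$ and $c_n=\frac12\prod_{0\le j<n}(1-z_j)$, define
$$e_n=c_n\frac{1-2z}{1-z},\qquad f_n=c_n(1-z-z^2)\frac{1-2z^3}{1-z^3},$$
$$g_n=c_n\Big(1-\frac{z+z^2}{1-z^3}\Big),\qquad h_n=c_n\Big(1-z-\frac{z^2}{1-z^3}+\frac{z^4}{1-z^2}\Big).$$
For $n\ge1$ we have $e_n<f_n<g_n<h_n<e_{n+1}$, and these numbers tend to $\ell_*$. For $\omega\in\{-1,0,1\}^{\mathbb N}$ put $\ell_n(\omega)=c_n\sum_{i\ge1}\omega_iz_n^{i-1}$.

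**Theorem B.**

1. *Every hole with $b-a<\ell_*$ satisfies*
$$d(a,b)\ge\frac{3\log\rho}{\log\dfrac1{\ell_*-(b-a)}},$$
*and the constant $3\log\rho$ is optimal.*
2. *We have the exact values*
$$m=2^{-n}\log_2\rho\ \text{ on }[h_n,e_{n+1}]\ \ (n\ge0),\qquad m=2^{-n}\log_2\gamma\ \text{ on }[f_n,g_n]\ \ (n\ge1).$$
*These intervals cover $[\ell_*-\varepsilon,\ell_*]$ up to a set of measure $O(\varepsilon^{4/3})$.*
3. *As $\varepsilon\downarrow0$, the quantity $m(\ell_*-\varepsilon)\log(1/\varepsilon)$ has lower limit $3\log\rho$ and upper limit $6\log\rho$.*
4. *If $\ell_1(\omega)\in[h_1,\ell_*]$, then $m(\ell_n(\omega))=2^{1-n}m(\ell_1(\omega))$ for all $n\ge1$.*

For example, every hole of length at most $1/6$ has $d\ge\log_2\rho\approx0.4057$. This value is attained for every length in $[25/168,1/6]$.

The third theorem treats individual points of the critical curve. We use the substitutions of [3]:
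$$L:0\mapsto0,\ 1\mapsto10;\qquad M:0\mapsto01,\ 1\mapsto10;\qquad R:0\mapsto01,\ 1\mapsto1.$$
Throughout, $\tau$ is a finite, possibly empty, composition of these. We write
$$s=01,\qquad t=10,\qquad \pi(x)=\sum_{i\ge1}x_i2^{-i},\qquad\langle x\rangle=\langle x\rangle_\tau=\pi(\tau x).$$

**Theorem C.** *Let $\varepsilon\downarrow0$ and $\Lambda=\log(1/\varepsilon)$.*

1. *Fix $\tau$, put $Q=|\tau(s)|$, and let $a\in[\langle s^\infty\rangle,\langle sts^\infty\rangle]$. Put $\kappa=2$ if $a$ is the right endpoint and $\kappa=1$ otherwise. Then*
$$d(a,\langle ts^\infty\rangle-\varepsilon)=\frac\kappa\Lambda\Big(\log\Lambda-\log\log\Lambda-\log(\kappa Q\log2)+o(1)\Big).$$
2. *Let $\theta_1\theta_2\ldots\in\{L,M,R\}^{\mathbb N}$ end in neither $L^\infty$ nor $R^\infty$. Put $a=\lim_i\pi(\theta_1\cdots\theta_i0^\infty)$ and $b=\lim_i\pi(\theta_1\cdots\theta_i1^\infty)$. Then $d(a+\varepsilon,b-\varepsilon)\asymp1/\Lambda$ if and only if the runs of $L$ and of $R$ have bounded length.*

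The intervals in part 1 are the plateaus of $\chi$, on which $\chi=\langle ts^\infty\rangle$. Part 2 covers the Sturmian and infinitely renormalizable points.

I have not optimized the constant $10^{-7}$, and I do not obtain a closed form for $m$ outside the listed intervals.

## 2. Tools

The renormalization scheme below follows the ideas of [1, 2, 3]. Bounding entropy by families of loops is also classical; see [9] for Lorenz maps.

Sequences are ordered lexicographically. A *tail* of $x$ is a shift of $x$, including $x$ itself, and an *$i$-tail* is a tail beginning with $i$. Given $\tau$, put
$$\|w\|=|\tau w|,\qquad p=\|0\|,\qquad q=\|1\|,\qquad Q=p+q.$$
For a hole of dimension $d$, put $\xi=2^{-d}$ and $\eta=\xi^Q$. The symmetry $(a,b)\mapsto(1-b,1-a)$ preserves $d$ and $\delta$. It exchanges $0$ with $1$ and $L$ with $R$.

**Lemma 1.** *The map $x\mapsto\langle x\rangle$ is continuous and nondecreasing. For every word $w$:*

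* (a) $\frac162^{-\|w\|}\le\langle w1^\infty\rangle-\langle w0^\infty\rangle\le2^{-\|w\|}$.
* (b) *If $\tau\ne\mathrm{id}$, then $\langle w10^\infty\rangle-\langle w01^\infty\rangle\ge\frac162^{-\|w\|}$, so the map is strictly increasing.*

*Proof.* Since $\tau(i)$ begins with $i$, the substitution $\tau$ preserves order. Prefixing $w$ scales differences by $2^{-\|w\|}$, so we may take $w$ empty.

Suppose $\tau=\theta\tau'$ with $\theta\in\{L,M,R\}$. Then $(\langle01^\infty\rangle,\langle10^\infty\rangle)$ contains $(\pi\theta(01^\infty),\pi\theta(10^\infty))$, which is $(\frac13,\frac12)$, $(\frac5{12},\frac7{12})$ or $(\frac12,\frac23)$. This gives (b), and hence (a). For $\tau=\mathrm{id}$, (a) is clear. ∎

A *pair* $(\alpha,\beta)$ consists of sequences beginning with $0$ and $1$ respectively. Its *hole* is $(\langle\alpha\rangle,\langle\beta\rangle)$. Let $\Omega(\alpha,\beta)$ be the set of sequences whose $0$-tails are all $\le\alpha$ and whose $1$-tails are all $\ge\beta$.

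Let $K_\tau=K_\tau(a,b)$ be the set of sequences whose $0$-tails $y$ satisfy $\langle y\rangle\le a$ and whose $1$-tails $y$ satisfy $\langle y\rangle\ge b$. Then $K_\tau(\langle\alpha\rangle,\langle\beta\rangle)\supset\Omega(\alpha,\beta)$. Equality holds if $\tau\neq\mathrm{id}$, or if neither $\alpha$ nor $\beta$ is eventually constant.

For a set of words $W$, let $W^\infty$ be the set of infinite concatenations. Write $X\lesssim Y$ if all but countably many elements of $X$ have a tail in $Y$. By countable stability, this implies $\dim_H\langle X\rangle\le\dim_H\langle Y\rangle$.

**Lemma 2.** *Let the words $u,v$ begin with $0,1$ respectively. Every $x\in\Omega(uv^\infty,vu^\infty)$ either lies in $\Omega(u^\infty,v^\infty)$ or has a tail in $\{u,v\}^\infty$.*

*Proof.* If $x\notin\Omega(u^\infty,v^\infty)$, some tail $y$ lies in $[u^\infty,v^\infty]$. If $y$ begins with $0$, then $u^\infty\le y\le uv^\infty$, so $y=uy'$ with $y'\in[u^\infty,v^\infty]$. Otherwise, in the same way, $y=vy'$ with $y'\in[u^\infty,v^\infty]$. Repeat with $y'$. ∎

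Elements of $\Omega(s^\infty,t^\infty)$ contain neither $011$ nor $100$, so this set is countable.

Define the box
$$\mathcal B_\tau=[\langle0^\infty\rangle,\langle01^\infty\rangle]\times[\langle10^\infty\rangle,\langle1^\infty\rangle].$$
Thus $\mathcal B_{\rm id}$ is the set of central holes. With all brackets taken at $\tau$, the box $\mathcal B_\tau$ contains
$$\begin{aligned}
\mathcal B_{\tau L}&=[\langle0^\infty\rangle,\langle s^\infty\rangle]\times[\langle10^\infty\rangle,\langle t^\infty\rangle],\\
\mathcal B_{\tau M}&=[\langle s^\infty\rangle,\langle st^\infty\rangle]\times[\langle ts^\infty\rangle,\langle t^\infty\rangle],\\
\mathcal B_{\tau R}&=[\langle s^\infty\rangle,\langle01^\infty\rangle]\times[\langle t^\infty\rangle,\langle1^\infty\rangle].
\end{aligned}$$

**Lemma 3.** *If $(a,b)\in\mathcal B_\tau$, then $d(a,b)=\dim_H\langle K_\tau\rangle_\tau$.*

*Proof.* The sets $\mathcal J(a,b)$ and $\pi K_{\rm id}$ agree off the dyadic rationals. By induction, it suffices to prove $K_\tau\lesssim\theta K_{\tau\theta}\lesssim K_\tau$ when $(a,b)\in\mathcal B_{\tau\theta}$. Note that $\theta y\in K_\tau$ implies $y\in K_{\tau\theta}$.

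Let $\theta=L$. Elements of $K_\tau$ avoid $011$, so all except $1^\infty$ have a tail of the form $Ly$. Conversely, let $y\in K_{\tau L}$ with $y\ne1^\infty$. Passing to a tail, assume that $y$ begins with $0$. A tail of $Ly$ is either the image of a tail of $y$, or equals $L(0y')$, where $01^jy'$ is a tail of $y$ for some $j\ge1$. Since $0y'\le01^jy'$, we get $Ly\in K_\tau$. The case $\theta=R$ is symmetric.

Let $\theta=M$. Then $K_\tau\subset\Omega(st^\infty,ts^\infty)$, and Lemma 2 gives the first relation. Conversely, let $y\in K_{\tau M}$. Tails of $My$ that start inside a block have the form $0My'\le s^\infty$ or $1My'\ge t^\infty$. Since $a\ge\langle s^\infty\rangle$ and $b\le\langle t^\infty\rangle$, we get $My\in K_\tau$. ∎

We use the Moran–Hutchinson formula [10] in the following form. If $W$ is a finite nonempty set of nonempty words and $\sum_{w\in W}2^{-D\|w\|}=1$, then $\dim_H\langle W^\infty\rangle\le D$. Equality holds if $W$ is a *prefix code*, meaning that no word of $W$ is a prefix of another. In that case $\tau W$ is also a prefix code, which gives the open set condition.

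Say that a prefix code $W$, possibly infinite, *fits* $(\alpha,\beta)$ if $W^\infty\subset\Omega(\alpha,\beta)$. Lemma 3 gives two rules.

* **(I)** If $W$ fits $(\alpha,\beta)$, $a\ge\langle\alpha\rangle$ and $b\le\langle\beta\rangle$, then $\sum_{w\in W}\xi^{\|w\|}\le1$. In particular, $d>0$ if $|W|\ge2$.
* **(II)** If $(a,b)\in\mathcal B_\tau$, $W$ is finite and nonempty, and $K_\tau\lesssim W^\infty$, then $\sum_{w\in W}\xi^{\|w\|}\ge1$.

For (I), apply Lemma 3 to the hole of $(\alpha,\beta)$, which contains $(a,b)$, and exhaust $W$ by finite subsets.

**Lemma 4.** *For $n\ge1$ and $1\le k\le r$, each of the following prefix codes fits the stated pair.*

| | Code | Pair |
|---|---|---|
| F1 | $\{0^i1:k\le i\le r\}$ | $(0(10^k)^\infty,\ (10^r)^\infty)$ |
| F2 | $\{t^i0,\ t^j1100\,t^i0:i\ge n,\ j\ge0\}$ | $(sts^\infty,\ 100(t^n0)^\infty)$, hence also $(sts^\infty,\ ts^n0^\infty)$ |
| F3 | $\{t^i0:i\ge n\}$ | $(s^\infty,\ ts^n0^\infty)$ |
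| F4 | $\{t^n0,\ t^{n+1}0\}$ | $(s^{n+1}001^\infty,\ ts^n0^\infty)$ |
| F5 | $\{s^nt,\ s^{n+1}t\}$ | $(sts^n1^\infty,\ ts^{n+1}10^\infty)$ |
| F6 | $\{0,10\}$ | $(s^\infty,\ 10^\infty)$ |
| F7 | $\{0,10,1100\}$ | $((0110)^\infty,\ 10^\infty)$ |
| F8 | $\{10,110,010,0110\}$ | $((011)^\infty,\ (100)^\infty)$ |

*Proof.* F1 and F6 are immediate. In F7 every $11$ is followed by $00$. In F8 neither $000$ nor $111$ occurs.

In F2, a sequence is a concatenation of blocks $t^i0$ and $t^j1100$. Each block begins with $1$ and contains $00$ only at its end. A tail beginning with $100$ therefore continues with a concatenation of blocks, and the least such concatenation is $(t^n0)^\infty$. Other $1$-tails are larger. A tail beginning with $011$ begins with $01100t^i0=sts^i00$, so it is smaller than $sts^\infty$. Other $0$-tails are smaller still. The second pair follows from $100t^n=ts^n0$.

F3 and F4 are subcodes of F2 in which $11$ does not occur. In F4, every $0$-tail begins with $s^i00$ for some $i\le n+1$.

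In F5, tails at boundaries of the blocks $s,t$ begin with $ss$, $sts^n$, $ts^n1$ or $ts^{n+1}1$. The remaining tails are $\le s^\infty$ or $\ge t^\infty$. ∎

The next lemma is the source of the exponent $2$ in Theorem A.

**Lemma 5.** *Suppose $(a,b)\in\mathcal B_\tau$, $n\ge1$ and $K_\tau\subset\Omega(sts^n1^\infty,ts^n0^\infty)$. Then every occurrence of $011$ in $K_\tau$ begins an occurrence of $sts^n$, and*
$$\eta^n\ge(1-\eta)^2.$$
*If $011$ does not occur in $K_\tau$, then $\eta^n\ge1-\eta$.*

*Proof.* Consider a tail $sy$ of an element of $K_\tau$. There are three cases.

* The sequence $y$ begins with $s$.
* The sequence $y$ begins with $1$. Then $ts^n0^\infty\le y\le ts^n1^\infty$, so $y$ begins with $ts^n$.
* We have $y=0y'$, where $y'$ begins with $0$. Then $ty'$ is a tail, so $y'\ge s^n0^\infty$. Hence $y'$ begins either with $s^n$ or with $s^j1$ for some $1\le j<n$. In the latter case it begins with $s^jts^n$, by the previous item.

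So we can always remove one of the prefixes
$$s,\qquad s0s^{n-1},\qquad sts^{n-1},\qquad s0s^jts^{n-1}\quad(1\le j<n)$$
and obtain another tail beginning with $s$. Every sequence that is not eventually constant has such a tail. If $\eta<1$, rule (II) gives $1\le\eta+\eta^n/(1-\eta)$. If $011$ does not occur, only the first two words are needed, so $1\le\eta+\eta^n$. If $\eta=1$, both conclusions are trivial. ∎

## 3. Proof of Theorem A

### A terminal box

Let $(a,b)$ be central with $d>0$. Whenever $(a,b)\in\mathcal B_\tau$, rule (II) with $W=\{0,1\}$ gives $\xi^p+\xi^q\ge1$. Hence
$$\xi^{\min(p,q)}\ge\tfrac12,\qquad \xi^{\max(p,q)}\ge1-\xi\ge d/2.\tag{1}$$
This bounds $Q$, while each further substitution increases $Q$. So we can choose $\tau$ such that $(a,b)$ lies in $\mathcal B_\tau$ but in none of its three sub-boxes.

We cannot have both $a<\langle s^\infty\rangle$ and $b>\langle t^\infty\rangle$, since $K_\tau$ would then be countable. The formulas for the sub-boxes therefore give
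$$a>\langle s^\infty\rangle,\qquad b<\langle t^\infty\rangle,\qquad\text{and}\qquad\big(b<\langle ts^\infty\rangle\ \text{ or }\ a>\langle st^\infty\rangle\big).\tag{2}$$

### The inequality $\delta^d<1/2$

**Lemma 6.** *If $a<\frac12<b$ are multiples of $2^{-N}$ and $d>0$, then $(N-1)d>1$.*

*Proof.* Choose $\tau$ as above. By symmetry, assume $b<\langle ts^\infty\rangle$. Let $n\ge1$ be least such that $b\le\langle ts^n0^\infty\rangle$, and put $w=ts^{n-1}0$. Then $\|w\|=nQ+p>Q$. Rule (I) with F3 gives $\xi^Q+\xi^{\|w\|}\le1$, so $d\|w\|>1$.

We have $\langle w0^\infty\rangle\le b\le\langle w10^\infty\rangle$, and the first inequality is strict if $n\ge2$. So $b$ lies in the dyadic interval of length $2^{-\|w\|}$ determined by $\tau w$, and it is not the right endpoint. If it were the left endpoint, then $n=1$ and $\tau(0^\infty)=0^\infty$. This would make $\tau$ a power of $L$ and $b=\frac12$, which is excluded. Hence $b$ is an interior point, and $\|w\|\le N-1$. ∎

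Now take any central hole with $d>0$, and put $N=\lfloor1/d\rfloor+1$. Move each endpoint outwards by at most $2^{-N}$ to obtain multiples $a'<\frac12<b'$ of $2^{-N}$. Since $(N-1)d(a',b')\le(N-1)d\le1$, Lemma 6 forces $d(a',b')=0$. Thus $\delta\le2^{-N}<2^{-1/d}$.

### The inequality $\delta^d\ge10^{-7}d^2$

Shrinking a hole cannot decrease its dimension. Therefore
$$d(a',b')>0\quad\Longrightarrow\quad\delta(a,b)\ge\min(a-a',\,b'-b).\tag{3}$$
Take $\tau$ satisfying (1) and (2).

**Case 1: $\xi^{\max(p,q)}<1/4$.** By (1), $p\ne q$, so $\tau\ne\mathrm{id}$. By symmetry, assume $p<q$.

The word $10^4$ occurs in $K_\tau$, since otherwise (II) with $\{1,10,100,1000\}$ would give $4\xi^q\ge1$. Thus $b\le\langle10^41^\infty\rangle$. Also $a>\langle s^\infty\rangle$.

By F1, the hole of $((010)^\infty,(1000)^\infty)$ has positive dimension. Apply (3), using Lemma 1(b) with $w=010$ and $w=1000$. This gives $\delta\ge\frac162^{-(3p+q)}$. By (1),
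$$\delta^d\ge\tfrac16\xi^{3p}\xi^q\ge d/96.$$

**Case 2: $\xi^{\max(p,q)}\ge1/4$.** Now $\eta\ge1/8$. By symmetry, assume $b<\langle ts^\infty\rangle$. Let $n\ge0$ be least such that
$$\text{(i) }\ b\le\langle ts^n001^\infty\rangle\qquad\text{or}\qquad\text{(ii) }\ a\ge\langle sts^n10^\infty\rangle.$$
Such an $n$ exists because (i) holds for large $n$.

If (i) holds, use the pair $(s^{n+3}001^\infty,ts^{n+2}0^\infty)$, whose hole has positive dimension by F4. The cylinder $s^{n+4}00$ lies between its first entry and $s^\infty$. The cylinder $ts^{n+1}00$ lies between $ts^n001^\infty$ and its second entry.

If (ii) holds, use the pair $(sts^{n+2}1^\infty,ts^{n+3}10^\infty)$, whose hole has positive dimension by F5. The cylinder $sts^{n+1}1$ lies between its first entry and $sts^n10^\infty$. The cylinder $ts^{n+4}1$ lies between $ts^\infty$ and its second entry.

All four cylinder words satisfy $\|w\|\le(n+6)Q$. In either case, Lemma 1(a) and (3) give
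$$\delta\ge\tfrac162^{-(n+6)Q}.$$

If $n\ge1$, then (i) and (ii) both fail for $n-1$. This implies $K_\tau\subset\Omega(sts^n1^\infty,ts^n0^\infty)$, so Lemma 5 gives $\eta^n\ge(1-\eta)^2\ge d^2/4$. The same bound is trivial for $n=0$. Therefore
$$\delta^d\ge\tfrac16\eta^{n+6}\ge\frac{d^2}{24\cdot8^6}>10^{-7}d^2.$$

Putting $u=d\Lambda/2$, this inequality gives $ue^u=O(\Lambda)$. Hence $u\le\log\Lambda-\log\log\Lambda+O(1)$, which is the stated upper bound for $d$.

### Optimality

Take $\tau=L^{q-1}$ with $q\ge2$, so that $p=1$, and consider the hole of $(0110^\infty,10001^\infty)$. Here $K_\tau\lesssim\{01,001\}^\infty$, so $d\le1/(q+1)$ by (II).

The hole of $(s^\infty,(100)^\infty)$ has positive dimension by F1. Lemma 1(b) and (3) then give $\delta\ge\frac162^{-(q+2)}$. Thus $\delta^d\to\frac12$ as $q\to\infty$.

Optimality of the exponent $2$ follows from (7) in Section 5. ∎

## 4. Proof of Theorem B

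In this section, *level $n$* means $\tau=M^n$. We write $\langle\cdot\rangle_n$ and $\mathcal B_n$ accordingly. Here $p=q=2^n$, and $\mathcal B_n$ is invariant under the symmetry.

Since $M^{n+1}(0)=M^n(01)$ and $M^{n+1}(1)=M^n(10)$, induction gives
$$\langle\beta\rangle_n-\langle\alpha\rangle_n=\ell_n(\beta-\alpha),$$
where the subtraction is coordinatewise. For $n\ge1$ we have $2z_n/(1-z_n)<1$, so $\ell_n$ is strictly increasing in the lexicographic order.

We also have $\ell_*=c_n\prod_{j\ge0}(1-z_n^{2^j})$. Writing $\pm$ for $\pm1$, the relevant lengths at level $n$ are:

| Length | Pair | Start of the sign sequence |
|---|---|---|
| $e_n$ | $(01^\infty,10^\infty)$ | `+----` |
| $f_n$ | $(011(100)^\infty,100(011)^\infty)$ | `+---+` |
| $g_n$ | $((011)^\infty,10^\infty)$ | `+--0-` |
| $h_n$ | $(01(100)^\infty,100(01)^\infty)$ | `+--0+` |
| $e_{n+1}$ | $(st^\infty,ts^\infty)$ | `+--+-+-` |
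| $\ell_*$ | | `+--+-++` |

This proves the ordering stated in the introduction. For $n\ge1$ it also gives
$$\ell_*-e_n\le\frac{2c_nz_n^3}{1-z_n}<z_n^3,\qquad\ell_*-h_n\asymp z_n^3,\qquad (f_n-e_n)+(h_n-g_n)=O(z_n^4).\tag{4}$$

We will use the identities $X^2+X^3=1$ and $X+X^5=1$ for $X=1/\rho$, and the inequalities $\rho<\gamma<\rho^2$.

**Lemma 7.** *A noncentral hole of length at most $\ell_*$ has $d>\log_2\rho$. Every hole of length at most $1/14$ has $d>1/2$.*

*Proof.* For noncentral holes, assume by symmetry that $b<\frac12$. The $\pi$-values of tails of concatenations from
$$\{1,0111\},\qquad\{1,011\},\qquad\{0,100\}$$
avoid $(0,\frac7{15})$, $(0,\frac37)$ and $(\frac27,\frac12)$ respectively. The first code has dimension greater than $\log_2\rho$, because $\rho^{-1}+\rho^{-4}>1$. The other two have dimension greater than $\frac12>\log_2\rho$, because $2^{-1/2}+2^{-3/2}>1$.

Since $\frac7{15}-\frac27>\ell_*$ and $\frac37-\frac27>\frac1{14}$, both claims follow for noncentral holes. A central hole of length at most $\frac1{14}$ lies in $(\frac37,\frac47)$, so F8 gives $d\ge\log_2\gamma>\frac12$. ∎

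**Lemma 8.** *Let $n\ge0$, $(a,b)\in\mathcal B_n$ and $b-a\le\ell_*$.*

* (i) *If $b-a\le e_{n+1}$, then $d\ge2^{-n}\log_2\rho$.*
* (ii) *If $(a,b)\notin\mathcal B_{n+1}$, then $d\ge2^{-n-1}\log_2\gamma$.*

*Proof.* By symmetry, assume $a+b\le1$. Consider these pairs.

| Row | $\alpha$ | $\beta$ | Length at level 0 | Start of $\beta-\alpha$ |
|---|---|---|---|---|
| 1 | $(010)^\infty$ | $10^\infty$ | $3/14$ | `+-0` |
| 2 | $(01)^\infty$ | $(10000)^\infty$ | $17/93$ | `+-0` |
| 3 | $0110(01)^\infty$ | $(100)^\infty$ | $59/336$ | `+--+0` |
| 4 | $(0110)^\infty$ | $(10010)^\infty$ | $28/155$ | `+--+0` |
| 5 | $(01101001)^\infty$ | $(10010)^\infty$ | $89/527$ | `+--+-+0` |

At level $n$, the lengths in rows 1–4 exceed $\ell_*$, and the length in row 5 exceeds $e_{n+1}$. For $n=0$, this follows from $\ell_*<0.1751$ and $e_1=1/6$. For $n\ge1$, compare sign sequences.

Thus, in rows 1–4,
$$b\ge\langle\beta\rangle_n\quad\Longrightarrow\quad a\ge\langle\alpha\rangle_n.$$
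The same holds in row 5 if $b-a\le e_{n+1}$. Put $X=2^{-2^nd}$.

*Case 1: $b\le\langle(10010)^\infty\rangle_n$.* Since $b\ge\langle10^\infty\rangle_n$, rows 1–3 show that $(a,b)$ lies inside the hole of one of
$$((010)^\infty,(10000)^\infty),\qquad((01)^\infty,(100)^\infty),\qquad(sts^\infty,(10010)^\infty).$$
Apply (I), using F1 for the first two pairs and F2 with parameter $2$ for the third. We obtain, respectively,
$$X^3+X^4+X^5\le1,\qquad X^2+X^3\le1,\qquad\frac{X^5}{1-X^2}\Big(1+\frac{X^4}{1-X^2}\Big)\le1.$$
Each left side is increasing in $X$ and equals $1$ at $X=1/\rho$. Hence $d\ge2^{-n}\log_2\rho$, which gives both conclusions.

*Case 2: $\langle(10010)^\infty\rangle_n<b\le\langle ts^\infty\rangle_n=\langle10^\infty\rangle_{n+1}$.* Row 4 gives $a\ge\langle s^\infty\rangle_{n+1}$. By F6 at level $n+1$, we get $X^2+X^4\le1$, which proves (ii).

If $b-a\le e_{n+1}$, row 5 gives $a\ge\langle(0110)^\infty\rangle_{n+1}$. By F7 at level $n+1$, we get $X^2+X^4+X^8\le1$. The left side is $X^2+X^3(X+X^5)$, which equals $1$ at $X=1/\rho$. This proves (i).

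*Case 3: $b>\langle ts^\infty\rangle_n$.* Then $a\le1-b<\langle st^\infty\rangle_n$, so $b-a>e_{n+1}$. Row 4 gives $a\ge\langle s^\infty\rangle_n$, and so $b\le1-a\le\langle t^\infty\rangle_n$. Thus $(a,b)\in\mathcal B_{n+1}$, and neither hypothesis applies. ∎

Apply Lemma 8(ii) to the last box $\mathcal B_j$ containing the hole, or Lemma 7 if there is none. For $n\ge1$ this gives
$$b-a\le\ell_*\ \text{ and }\ (a,b)\notin\mathcal B_n\quad\Longrightarrow\quad d\ge2^{-n}\log_2\gamma.\tag{5}$$
Together with Lemmas 7 and 8(i), it follows that
$$m(e_{n+1})\ge2^{-n}\log_2\rho\qquad(n\ge0).\tag{6}$$

**Proof of part 2.** Suppose $n\ge1$, $(a,b)\in\mathcal B_n$ and $b-a\le g_n$. Since $b\ge\langle10^\infty\rangle_n$, we have $a\ge\langle(011)^\infty\rangle_n$. Symmetrically, $b\le\langle(100)^\infty\rangle_n$. With $X=2^{-2^nd}$, F8 gives $(X+X^2)^2\le1$. Combined with (5), this yields $m(g_n)\ge2^{-n}\log_2\gamma$.

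For the upper bounds, apply Lemmas 2 and 3 to the level-$n$ hole of $(uv^\infty,vu^\infty)$.

* For $(u,v)=(01,100)$, its length is $h_n$. We have $\Omega(u^\infty,v^\infty)\lesssim\{01,001\}^\infty$. Both $\{01,001\}$ and $\{u,v\}$ give dimension $2^{-n}\log_2\rho$. So $m(h_n)\le2^{-n}\log_2\rho$.
* For $(u,v)=(011,100)$, its length is $f_n$. Elements of $\Omega(u^\infty,v^\infty)$ avoid $0111$ and $1000$. Cutting after each $10$ shows that $\Omega(u^\infty,v^\infty)\lesssim W^\infty$, where $W$ is the code F8. That code gives dimension $2^{-n}\log_2\gamma$, while $\{u,v\}$ gives only $2^{-n}/3$. So $m(f_n)\le2^{-n}\log_2\gamma$.

Since $m$ is nonincreasing, the exact values follow. By (4), the omitted intervals have length $O(z_n^4)$ and lie at distance $\asymp z_n^3$ from $\ell_*$. This gives the bound $O(\varepsilon^{4/3})$.

**Proof of parts 1 and 3.** Put $\ell=b-a$ and $\varepsilon=\ell_*-\ell$.

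If $e_n<\ell\le e_{n+1}$ with $n\ge1$, then $\log_2(1/\varepsilon)>3\cdot2^n$ by (4), and (6) gives the inequality in part 1. If $\ell\le e_1$ and $\varepsilon\le1/8$, use (6) with $n=0$. If $\varepsilon>1/8$, then $\ell<1/14$, and Lemma 7 gives
$$d>\frac12>\frac{3\log\rho}{\log(1/\ell_*)}\ge\frac{3\log\rho}{\log(1/\varepsilon)}.$$

By part 2 and (4), the quantity $m(\ell)\log(1/\varepsilon)$ tends to $3\log\rho$ along $\ell=h_n$, and to $6\log\rho$ along $\ell=e_{n+1}$. For $h_n\le\ell\le h_{n+1}$ it is at most
$$2^{-n}\log_2\rho\cdot\big(3\cdot2^{n+1}\log2+O(1)\big)=6\log\rho+o(1).$$
This proves part 3 and the optimality in part 1.

**Proof of part 4.** By lexicographic comparison, $\ell_n(\omega)\in[h_n,\ell_*]$ for all $n\ge1$. Hence $m(\ell_n(\omega))\le2^{-n}\log_2\rho$. By (5), only holes in $\mathcal B_n$ matter for the infimum.

For such a hole, let $\alpha$ be least with $\langle\alpha\rangle_n\ge a$, and let $\beta$ be greatest with $\langle\beta\rangle_n\le b$. If $\langle\alpha\rangle_n>a$, then $\alpha$ is not a limit of smaller sequences, so it is eventually constant. The analogous statement holds for $\beta$. Therefore $\Omega(\alpha,\beta)$ and $K_{M^n}(a,b)$ differ by a countable set, and
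$$m(\ell_n(\omega))=\inf\{\dim_H\langle\Omega(\alpha,\beta)\rangle_n:\ \beta-\alpha\le\omega\text{ lexicographically}\}.$$

By Lemma 1, $|\langle x\rangle_n-\langle y\rangle_n|\asymp2^{-2^nk}$, where $k$ is the length of the longest common prefix of $x$ and $y$. So for every set $Y$, the number $2^n\dim_H\langle Y\rangle_n$ is independent of $n\ge1$. This proves part 4. ∎

**Remark.** The constant $\ell_*$ comes from a symmetric hole, but symmetric holes need not minimize dimension. For $n\ge1$, the symmetric hole of length $h_n$ lies inside the level-$n$ hole of $((011)^\infty,(100)^\infty)$, whose sign sequence begins `+--+`. Its dimension is therefore at least $2^{-n}\log_2\gamma>m(h_n)$.

## 5. Proof of Theorem C

**Part 1.** Put $b=\langle ts^\infty\rangle-\varepsilon$. For small $\varepsilon$ we have $(a,b)\in\mathcal B_\tau$, and we can choose $n\ge1$ with
$$\langle ts^n0^\infty\rangle<b\le\langle ts^{n+1}0^\infty\rangle.$$
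Then $\varepsilon\asymp2^{-nQ}$, with constants depending only on $\tau$.

By F3, $d>0$. Lemma 5 gives $\eta^n\ge(1-\eta)^2$, so $\eta\to1$ and $d\to0$. Consequently $\varepsilon^d\sim\eta^n$ and $1-\eta\sim Qd\log2$.

Suppose $a<\langle sts^\infty\rangle$. For large $n$ we have $a<\langle sts^n0^\infty\rangle$, so Lemma 5 shows that $011$ does not occur in $K_\tau$. That lemma and F3 give
$$\xi^p\eta^{n+1}\le1-\eta\le\eta^n.$$
If instead $a=\langle sts^\infty\rangle$, then Lemma 5 and F2 give
$$\xi^p\eta^{n+3}\le(1-\eta)^2\le\eta^n.$$
In both cases,
$$\varepsilon^{\,d}\sim(Qd\log2)^\kappa.\tag{7}$$
With $u=d\Lambda/\kappa$, this reads $ue^u\sim\Lambda/(\kappa Q\log2)$, which gives the stated expansion.

Since $d\to0$, monotonicity gives $d(a,\langle ts^\infty\rangle)=0$. Hence $\delta\le\varepsilon$. For $\kappa=2$, (7) now gives $\delta^d=O(d^2)$ with $d\to0$. This completes the proof of optimality in Theorem A.

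**Part 2.** Put $\tau_i=\theta_1\cdots\theta_i$, with corresponding lengths $p_i,q_i,Q_i$. Both $p_i$ and $q_i$ tend to infinity, so the boxes $\mathcal B_{\tau_i}$ shrink to $(a,b)$, and $a<\frac12<b$. By (1), $d(a,b)=0$.

Each of these boxes contains a hole of positive dimension, namely the hole of $(01^\infty,10^\infty)$. By (3), $\delta(a+\varepsilon,b-\varepsilon)=\varepsilon$ for small $\varepsilon$. Writing $d_\varepsilon=d(a+\varepsilon,b-\varepsilon)$, Theorem A gives $d_\varepsilon\Lambda>\log2$. It remains to decide when $d_\varepsilon\Lambda$ is bounded above.

*Suppose all runs of $L$ and $R$ have length at most $r$.* At the start of a run of $L$ we have $q\le p$, and after $k$ steps the lengths are $(p,q+kp)$. The symmetric statement holds for $R$, and $M$ makes the two lengths equal. Thus $\max(p_i,q_i)\le(r+1)\min(p_i,q_i)$.

Let $i$ be largest with $(a+\varepsilon,b-\varepsilon)\in\mathcal B_{\tau_i}$. By (1), $d_\varepsilon\le(r+2)/Q_i$.

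Put $\tau=\tau_{i+1}$ and $\psi=\theta_{i+2}\cdots\theta_{i+r+2}$. The substitution $\psi$ is a power of neither $L$ nor $R$. So $\psi(01^\infty)$ and $\psi(10^\infty)$ differ from $01^\infty$ and $10^\infty$, respectively, within the first $2^{r+2}$ letters. Since $(a,b)\in\mathcal B_{\tau\psi}$, Lemma 1(b) gives
$$\min\big(\langle01^\infty\rangle_\tau-a,\ b-\langle10^\infty\rangle_\tau\big)\ge\tfrac16\,2^{-2^{r+2}Q_{i+1}}.$$
The hole $(a+\varepsilon,b-\varepsilon)$ is not in $\mathcal B_\tau$, so $\varepsilon$ exceeds the right side. As $Q_{i+1}\le2Q_i$, we get $\Lambda=O(Q_i)$. Hence $d_\varepsilon\Lambda=O(1)$.

*Suppose the runs of $L$ are unbounded* (the case of $R$ is symmetric). For arbitrarily large $r$, the sequence has a prefix $\tau L^r\theta$ with $\theta\ne L$, where $\tau$ has $q\le p$. Then
$$a\ge\langle010^\infty\rangle_\tau,\qquad b\le\langle(10^r)^\infty\rangle_\tau.$$
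Take $k=\lfloor r/2\rfloor$ and $\varepsilon=2^{-kp}$. Lemma 1(a) gives $a+\varepsilon\ge\langle0(10^k)^\infty\rangle_\tau$. By (I) and F1,
$$(r-k+1)\,2^{-d_\varepsilon(r+1)p}\le1.$$
Therefore $d_\varepsilon\Lambda\ge\frac{k}{r+1}\log(r/2)$, which is unbounded. ∎
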